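\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Quantization without the adiabatic limit]{Quantization of currents\\ without the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanzaro, Chernyak and Klein showed that the average current of a periodically driven cycle in a finite CW complex becomes rational if one sends the driving time to infinity and afterwards sends the temperature to zero. We remove the first limit. For generic driving, at a fixed driving time or on any exponential time scale, the evolution converges exponentially fast to a product of rational projections indexed by rooted forests. On a graph, the current of the periodic state quantizes for generic driving, with a denominator smaller than the number of vertices. In higher dimensions it quantizes under a non-resonance condition. There every rational value occurs on a single complex, and the condition cannot be dropped.
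\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A stochastic system that is driven around a loop of parameters can transport a definite amount per cycle, and at low temperature this amount is often insensitive to the details of the driving. The known topological explanations assume that the driving is infinitely slow. The aim of this paper is to determine what remains true without that assumption.

We work in the setting of \cite{CCK}. Let $X$ be a finite connected CW complex of dimension $d\ge1$, with set of $k$-cells $X_k$. A \emph{protocol} is a smooth $1$-periodic family $\gamma(t)=(E(t),W(t))$ of functions $E\colon X_{d-1}\to\R$ and $W\colon X_d\to\R$. At inverse temperature $\beta$ and driving time $\tau_D$, the expectation of the random $(d-1)$-cycle considered in \cite{CCK} obeys the \emph{dynamical equation}
\begin{equation}\label{eq:dyn}
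\dot\rho=-\partial\bJ,\qquad \bJ=\tau_D\,e^{-\beta W}\partial^*e^{\beta E}\rho ,
\end{equation}
which we take as our starting point. Fix an integer $(d-1)$-cycle $z_0$. A $1$-periodic solution homologous to $z_0$ has an \emph{average current}
\[
Q=\int_0^1\bJ\,dt\ \in H_d(X;\R).
\]
The main result of \cite{CCK} says that if at every time one of $E$, $W$ is one-to-one, then
\begin{equation}\label{eq:old}
\lim_{\beta\to\infty}\ \lim_{\tau_D\to\infty}Q\ \in H_d(X;\Z[\tfrac1\delta]),
\end{equation}
where the integer $\delta$ depends only on $X$.

Write
\[
\tau_D=e^{\beta\kappa}
\]
and call $\kappa\in\R$ the \emph{time scale}. The limit \eqref{eq:old} describes the scale $\kappa=\infty$, whereas cooling at a fixed driving time gives $\kappa\to0$. The natural strengthening of \eqref{eq:old} would be the following.
\begin{quote}
$(*)$ Given $\kappa_0\in\R$, for an open dense set of protocols $Q$ converges to a rational class as $\beta\to\infty$ and $\kappa\to\kappa_0$.
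\end{quote}
We prove $(*)$ for graphs and disprove it in every dimension $d\ge2$. In all dimensions we prove its analogue for the initial value problem, and we prove its conclusion whenever an explicit determinant is nonzero.

\subsection{Motivation and related work}
For graphs, \eqref{eq:old} is due to Chernyak, Klein and Sinitsyn \cite{CKS}. The values are then integers, and the protocols near which the limit is constant are characterized there. Fractional values on graphs arise in \cite{CKS1} from degenerate energies; the fractions found below have a different origin and survive perturbation. The higher dimensional theory was developed in \cite{CCK0,CCK}, and \cite{Hyper} extends it to robust weights and to families with several parameters. All of these results concern the adiabatic current, for which $\tau_D$ has already been sent to infinity. We know of no earlier quantization theorem for \eqref{eq:dyn} on a general complex at a finite time scale.

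The idea that a slowly modulated system with weak noise moves deterministically on each exponential time scale is Freidlin's \cite{F}; see also \cite{HIP}. The case $d=1$ of Theorem \ref{thm:A} is a version of that idea for Markov chains, and \S\ref{sec:graphs} uses the method of Freidlin and Wentzell \cite{FW}. When $d\ge2$, equation \eqref{eq:dyn} need not preserve positivity, and its solutions can grow from one period to the next. We control them by combining the frozen coefficient method of Kato and Tanabe \cite{KT} with an expansion over the higher dimensional rooted forests of Bernardi and Klivans \cite{BK}. The division of a protocol into segments of two types is adapted from \cite{CKS,CCK}.

\subsection{Statement of results}
A \emph{rooted forest} is a pair $S=(R,F)$, with $R\subset X_{d-1}$ and $F\subset X_d$, such that the cells of $R$ and the boundaries of the cells of $F$ together form a basis of $C_{d-1}(X;\R)$. Each $(d-1)$-chain then has a unique expression
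\begin{equation}\label{eq:PJ}
v=P_Sv+\partial J_Sv
\end{equation}
with $P_Sv$ supported on $R$ and $J_Sv$ supported on $F$. Let $\theta_S$ be the absolute value of the determinant of this basis, and let $\theta$ be the least common multiple of all the $\theta_S$. The \emph{energy} of $S$ is
\[
w(S)=\sum_{f\in R}E_f+\sum_{\alpha\in F}(W_\alpha-\kappa).
\]
As $t$ runs through a period, the forest of least energy changes. We call $\gamma$ \emph{$\kappa$-good} if these changes satisfy a mild condition (Definition \ref{def:good}), which produces a sequence of forests $S_0,\dots,S_k=S_0$. For each $\kappa$ the $\kappa$-good protocols are open and dense, and a generic protocol is $\kappa$-good for all but finitely many $\kappa$. Set
\[
M=P_{S_k}\cdots P_{S_1}P_{S_0},\qquad N=\sum_{j=0}^kJ_{S_j}P_{S_{j-1}}\cdots P_{S_0}.
\]

\begin{bigthm}[Evolution]\label{thm:A}
Let $\gamma$ be $\kappa_0$-good. There is a $c>0$ such that, for all large $\beta$ and all $\kappa$ in a neighborhood of $\kappa_0$, every solution of \eqref{eq:dyn} satisfies
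\[
|\rho(1)-M\rho(0)|+\Big|\int_0^1\bJ\,dt-N\rho(0)\Big|\le e^{-c\beta}|\rho(0)|.
\]
The matrices $M$ and $N$ have entries in $\Z[\frac1\theta]$ and are unchanged by uniformly small perturbations of $\gamma$ and $\kappa_0$.
\end{bigthm}

In particular, the current generated during the $j$-th period by the solution starting at $z_0$ tends to $NM^{j-1}z_0\in C_d(X;\Z[\frac1\theta])$.

To treat periodic solutions, let $B$ be the space of real $(d-1)$-boundaries. It is preserved by $M$. Call $\gamma$ \emph{non-resonant} if
\[
\chi:=\det\big((I-M)|_B\big)\ne0 .
\]
Then $M$ has a unique fixed point $z_\infty$ in $z_0+B$. For a nonzero chain, let $\bar E$ or $\bar W$ denote the largest weight of a cell in its support, and put
\[
\ell(t)=\max_{0\ne b\in B}\ \min_{\partial a=b}\ \big(\bar W(a)-\bar E(b)\big)
\]
(with $\ell=-\infty$ if $B=0$). This is a boundary depth in the sense of Usher \cite{U}. See \cite{LNV} for the relation of such quantities to small eigenvalues of Witten Laplacians.

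\begin{bigthm}[Quantization]\label{thm:B}
Let $\gamma$ be $\kappa_0$-good and non-resonant. For all large $\beta$ and all $\kappa$ near $\kappa_0$ there is a unique periodic solution homologous to $z_0$, and
\[
|Q-Nz_\infty|\le e^{-c\beta},\qquad Nz_\infty\in H_d(X;\Z[\tfrac1\theta,\tfrac1\chi])\subset H_d(X;\Q).
\]
If a $\kappa_0$-good protocol has $\ell(t)<\kappa_0$ at even one time $t$, then it is non-resonant and $\chi=1$.
\end{bigthm}

The next result contains \eqref{eq:old} and says how large $\tau_D$ has to be.

\begin{bigthm}[Adiabatic range]\label{thm:C}
Suppose that at every time one of $E$, $W$ is one-to-one, and let $\kappa_0>\max_t\ell(t)$. There are a class $Q^{\rm ad}\in\frac1\delta H_d(X;\Z)$ and a $c>0$ such that, for all large $\beta$ and all $\tau_D\ge e^{\beta\kappa_0}$, the periodic solution exists, is unique, and satisfies $|Q-Q^{\rm ad}|\le e^{-c\beta}$.
\end{bigthm}

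The threshold cannot be lowered in general (Remark \ref{rem:sharp}). On a graph, no hypothesis about resonance is needed.

\begin{bigthm}[Graphs]\label{thm:D}
Let $X$ be a connected graph with $n\ge2$ vertices, let $z_0$ be a vertex and let $\kappa_0\in\R$. For an open dense set of protocols, $Q$ converges as $\beta\to\infty$ and $\kappa\to\kappa_0$. The limit is locally constant in the protocol and lies in
\[
\tfrac1p\,H_1(X;\Z)\qquad\text{for some } 1\le p\le n-1 .
\]
On the $n$-cycle there is a nonempty open set of protocols for which the limit is $\frac1{n-1}$ times a generator.
\end{bigthm}

\subsection{An example}
For $d\ge2$, let $Y$ be obtained from a wedge of three $(d-1)$-spheres $f_1,f_2,f_3$ by attaching three $d$-cells with
\[
\partial\alpha_1=\partial\alpha_1'=f_2-f_1+f_3,\qquad \partial\alpha_2=f_2-f_1+2f_3 .
\]
Take $z_0=f_1$, and fix any $\kappa_0$.

\begin{bigthm}\label{thm:E}
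\textup{(1)} Every class in $H_d(Y;\Q)\cong\Q$ is the limit of $Q$ for some non-resonant $\kappa_0$-good protocol.

\textup{(2)} There is a nonempty open set of $\kappa_0$-good protocols on $Y$, each with the following property. For some $c>0$, all large $\beta$ and all $\kappa$ near $\kappa_0$, every periodic solution homologous to $z_0$ has $|Q|\ge e^{c\beta}$.
\end{bigthm}

By (1), no coefficient ring smaller than $\Q$ serves for all protocols, even on a fixed complex. By (2), the statement $(*)$ is false for $d\ge2$. We do not determine which resonant protocols have a limit when $d\ge2$.

\begin{out}
Section \ref{sec:prelim} fixes conventions. Section \ref{sec:comb} treats forests and good protocols. Section \ref{sec:evol} bounds the growth of solutions, and Section \ref{sec:low} deduces Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:current}. Section \ref{sec:graphs} is devoted to graphs, and Section \ref{sec:ex} to the examples.
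\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $C_k$ for the space of real cellular $k$-chains, in which the cells form an orthonormal basis, and $\R^R$ for the span of a set of cells $R$. Put $n=|X_{d-1}|$. A dot denotes the derivative in $t$. The letters $C$ and $c$ denote positive constants that do not depend on $\beta$ or $\kappa$. The space of protocols carries the $C^\infty$ topology unless another is named.

Given a set $\Omega$ of time scales, a quantity is \emph{negligible} if its norm is at most $e^{-c\beta}$ for all large $\beta$ and all $\kappa\in\Omega$. We write $x\approx y$ if $x-y$ is negligible.

\subsection{Evolution and flux}
Put
\[
\Xi=e^{-\beta(W-\kappa)}\partial^*e^{\beta E},\qquad D=\partial\,\Xi ,
\]
so that \eqref{eq:dyn} reads $\dot\rho=-D\rho$ and $\bJ=\Xi\rho$. Conjugating $D$ by $e^{\beta E/2}$ makes it symmetric and positive semidefinite. Hence $D$ is diagonalizable with nonnegative eigenvalues. For $s\le t$, let $U(t,s)$ be the evolution operator on $C_{d-1}$ and let
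\[
\Phi(t,s)=\int_s^t\Xi(r)U(r,s)\,dr
\]
be the \emph{flux operator}. Integrating \eqref{eq:dyn} gives
\begin{equation}\label{eq:cont}
I=U(t,s)+\partial\,\Phi(t,s).
\end{equation}

\section{Combinatorial structures}\label{sec:comb}

\subsection{Rooted forests}
We abbreviate ``rooted forest'' to ``forest'' and call the cells of $R$ its \emph{roots}. Regarded as subsets of $X_{d-1}\sqcup X_d$, the forests are the column bases of the matrix $A=[\,I\ \ \partial\,]$. Each has $n$ cells. By Cramer's rule $\theta_SP_S$ and $\theta_SJ_S$ are integer matrices. The projection $P_S$ preserves every coset of $B$.

Give a $(d-1)$-cell $f$ the weight $E_f$ and a $d$-cell $\alpha$ the weight $W_\alpha-\kappa$. The \emph{excess} of a forest is
\[
g(S)=w(S)-\min_{S'}w(S'),
\]
and $S$ is \emph{minimal} if $g(S)=0$. The excess is Lipschitz in $t$, uniformly in $\kappa$.

A forest is \emph{full} if $\partial\R^F=B$, or equivalently if $P_SB=0$. Thus $(R,F)$ is a full forest exactly when $F$ gives a basis of $B$ and $R$ gives a basis of $C_{d-1}/B$. In the language of \cite{CCK}, $F$ is then the set of top cells of a spanning tree, and $R$ is that of a spanning co-tree.

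\begin{lem}\label{lem:full}
If $\kappa>\ell(t)$, then every forest that is minimal at time $t$ is full.
\end{lem}

\begin{proof}
If $S=(R,F)$ is not full, there is a nonzero $b\in P_SB\subset B\cap\R^R$. Choose $f$ in the support of $b$ with $E_f=\bar E(b)$, and a chain $a$ with $\partial a=b$ and $\bar W(a)-\kappa<E_f$. Since $\langle P_S\partial a,f\rangle=\langle b,f\rangle\ne0$, some cell $\alpha$ in the support of $a$ has $\langle P_S\partial\alpha,f\rangle\ne0$. Replacing $f$ by $\alpha$ gives a forest of smaller energy.
\end{proof}

\subsection{Good protocols}
\begin{defn}\label{def:good}
Fix $\kappa$. Let $[a,b]$ be a segment with unique minimal forests $(R_a,F_a)$ and $(R_b,F_b)$ at its endpoints. It is of \emph{type $U$} if $R_a\subset R$ for every forest $(R,F)$ that is minimal at some time of $[a,b]$. It is of \emph{type $V$} if $F\subset F_b$ for every such forest. The protocol is \emph{$\kappa$-good} if there is a subdivision $0=t_0<\dots<t_k=1$ into segments of these types. The minimal forest at $t_j$ is denoted by $S_j=(R_j,F_j)$.
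\end{defn}

Goodness is an open condition on $(\gamma,\kappa)$ in the uniform topology. Indeed, by compactness the forests excluded by the definition have excess bounded away from zero, so the same subdivision and the same $S_j$ serve for nearby pairs.

\begin{defn}
A protocol is \emph{$\kappa$-simple} if the minimal forest is unique except at finitely many \emph{switching times} in $(0,1)$, and at each of those there are exactly two minimal forests, which differ by the exchange of one cell and whose energies have different derivatives.
\end{defn}

This condition is open in the $C^1$ topology.

\begin{prop}\label{prop:generic}
A $\kappa$-simple protocol is $\kappa$-good. There is an open dense set of protocols each of which is $\kappa$-simple for all but finitely many $\kappa$. For each $\kappa$, the $\kappa$-simple protocols are dense.
\end{prop}

\begin{proof}
Subdivide so that each segment contains at most one switching time, in its interior. If a $d$-cell leaves the forest at that time, then no root is lost and the segment has type $U$. If a root leaves, then no $d$-cell is lost and the segment has type $V$. A segment without a switching time has both types.

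By transversality, the following conditions hold on an open dense set. Each $W_\alpha-E_f$ is a Morse function on the circle. The difference of any two of these has $0$ as a regular value, as do the functions $E_f-E_{f'}$ and $W_\alpha-W_{\alpha'}$ for distinct cells. At any time at most one pair of cells of equal dimension has equal weights, and none does at $t=0$.

Exclude those $\kappa$ that are values of some $W_\alpha-E_f$ at one of its critical points, at $t=0$, or at one of the finitely many zeros of the differences just listed. For any other $\kappa$, at most one pair of cells has equal weights at any time, the equality is transverse, and it does not occur at $t=0$. By the greedy algorithm for matroids, a cell whose weight is not shared belongs to a minimal forest if and only if its column is not in the span of the columns of lighter cells. So all minimal forests agree away from the tied pair, and the protocol is $\kappa$-simple.

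The last assertion follows by adding a small constant to $W$.
\end{proof}

\subsection{The forest formula}
For $z$ in the sector $\Sigma=\{z\ne0:|\arg z|\le3\pi/4\}$, put
\[
\cZ(z)=\sum_S\theta_S^2z^{|F|}e^{-\beta w(S)},\qquad \mu_S(z)=\theta_S^2z^{|F|}e^{-\beta w(S)}/\cZ(z),
\]
where $S=(R,F)$ ranges over all forests. The first identity below is \cite[Theorem~\textup{on rooted forests, \S4}]{BK}. The other two are instances of the least squares formula of \cite{BT}. We include the short proof.

\begin{lem}\label{lem:forest}
We have $\cZ(z)=\det(e^{-\beta E})\det(I+zD)\ne0$, and
\[
(I+zD)^{-1}=\sum_S\mu_S(z)P_S,\qquad z\,\Xi(I+zD)^{-1}=\sum_S\mu_S(z)J_S .
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be diagonal with entries $e^{-\beta E_f}$ and $ze^{-\beta(W_\alpha-\kappa)}$. Then $A\Lambda A^*=(I+zD)e^{-\beta E}$, and the Cauchy--Binet formula gives the first identity.

Let $A'$ be obtained from $A$ by adding a vector $v$ to the column of a cell $e$. Compute $\det(A'\Lambda A^*)/\cZ(z)$ first as a rank one perturbation, and then by Cauchy--Binet and Cramer's rule. The result is
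\[
1+\langle\Lambda A^*(A\Lambda A^*)^{-1}v,e\rangle=\sum_S\mu_S(z)\big(1+\langle(P_Sv,J_Sv),e\rangle\big).
\]
Now use $\sum_S\mu_S=1$ and $\Lambda A^*(A\Lambda A^*)^{-1}=(I,z\Xi)(I+zD)^{-1}$.
\end{proof}

\begin{lem}\label{lem:mu}
For $z\in\Sigma$ with $|z|\le1$,
\begin{gather*}
|\mu_S(z)|\le C\min\big(1,\ |z|^{-1/2}e^{-\beta g(S)/2n}\big),\\
\dot\mu_S=\beta\sum_{S'}\big(\dot w(S')-\dot w(S)\big)\mu_S\mu_{S'} .
\end{gather*}
In particular $|\dot\mu_S|\le C\beta|\mu_S|$.
\end{lem}

\begin{proof}
For $\lambda\ge0$ we have $|1+z\lambda|\ge\frac13(1+|z|\lambda)$. Applying this to the eigenvalues of $D$ gives $|\cZ(z)|\ge3^{-n}\cZ(|z|)$, whence $|\mu_S(z)|\le3^n\mu_S(|z|)\le 3^n$. Comparison with the term of a minimal forest gives $\mu_S(|z|)\le C|z|^{-n}e^{-\beta g(S)}$. The first assertion follows from $\min(1,x)\le x^{1/2n}$. The second is the quotient rule.
\end{proof}

\section{The evolution operator}\label{sec:evol}

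In this section $\gamma$ is arbitrary and all estimates are uniform in $\kappa\in\R$. For $\eta>0$ put
\[
m_\eta(t)=\sum_{S,S'}|\dot w(S)-\dot w(S')|\ \mathbf 1\{|w(S)-w(S')|\le\eta\}.
\]

\begin{lem}\label{lem:nu}
For $0<u\le1$ we can write $e^{-uD(t)}=\sum_S\nu_S(u,t)P_S$, where $|\nu_S|\le C$ and
\begin{align}
|\nu_S|+\beta^{-1}|\dot\nu_S|&\le Cu^{-1/2}e^{-\beta g(S)/2n},\label{eq:nu1}\\
|\dot\nu_S|&\le C\beta\big(m_\eta(t)+u^{-1/2}e^{-\beta\eta/2n}\big).\label{eq:nu2}
\end{align}
Here the dot is the derivative in $t$ with $u$ fixed, and $C$ is independent of $\eta$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the boundary of $\{\zeta\in\Sigma:|\zeta|\ge1\}$, oriented so that it passes upward through $1$. By Cauchy's formula,
\[
e^{-uD}=\frac1{2\pi i}\int_\Gamma e^\zeta\Big(I+\frac u\zeta D\Big)^{-1}\frac{d\zeta}\zeta .
\]
So we may take $\nu_S=\frac1{2\pi i}\int_\Gamma e^\zeta\mu_S(u/\zeta)\,d\zeta/\zeta$. The factor $e^\zeta$ decays exponentially along $\Gamma$, so Lemma \ref{lem:mu} gives $|\nu_S|\le C$ and \eqref{eq:nu1}. For \eqref{eq:nu2}, use the formula for $\dot\mu_S$. If $|w(S)-w(S')|\le\eta$, bound $\mu_S\mu_{S'}$ by a constant. Otherwise one of $S,S'$ has excess greater than $\eta$, and $|\mu_S\mu_{S'}|\le C|z|^{-1/2}e^{-\beta\eta/2n}$.
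\end{proof}

Let $\rho$ be a solution and let $0\le s<t\le1$. In the derivative of $r\mapsto e^{-(t-r)D(r)}\rho(r)$, the terms coming from $t-r$ and from $\rho(r)$ cancel. Integrating what is left, we obtain
\begin{equation}\label{eq:duhamel}
\rho(t)=\sum_S\nu_S(t-s,s)P_S\rho(s)+\int_s^t\sum_S\dot\nu_S(t-r,r)P_S\rho(r)\,dr .
\end{equation}

We also set $G=(I+D)^{-1}$ and $K=\Xi G$. Thus
\[
G=\sum_S\mu_S(1)P_S,\qquad K=\sum_S\mu_S(1)J_S,
\]
so that $|K|\le C$ and $|\dot K|\le C\beta$. Since $\bJ=K(I+D)\rho=K(\rho-\dot\rho)$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_s^t\bJ\,dr=K(s)\rho(s)-K(t)\rho(t)+\int_s^t(K+\dot K)\rho\,dr .
\end{equation}

\begin{thm}[Subexponential growth]\label{thm:growth}
For every $\epsilon>0$ there is a $\beta_0$ such that
\[
|U(t,s)|+|\Phi(t,s)|\le e^{\epsilon\beta}
\]
for all $\beta\ge\beta_0$, all $\kappa\in\R$ and all $0\le s\le t\le1$.
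\end{thm}

\begin{proof}
Put $y(t)=\max_{[s,t]}|\rho|$. By \eqref{eq:duhamel} and \eqref{eq:nu2},
\[
y(t)\le C|\rho(s)|+C\beta\int_s^tm_\eta\,y\,dr+C\beta e^{-\beta\eta/2n}y(t).
\]
For fixed $\eta$ and large $\beta$, the last term is at most $y(t)/2$. Gronwall's inequality then gives
\[
|U(t,s)|\le2C\exp\Big(2C\beta\int_0^1m_\eta\,dr\Big).
\]
Each difference $w(S)-w(S')$ has the form $\varphi(t)-a$, where $\varphi$ is smooth and independent of $\kappa$, and $a$ is an integer multiple of $\kappa$. By the area formula,
\[
\int_0^1|\dot\varphi|\,\mathbf 1\{|\varphi-a|\le\eta\}\,dt=\int_{a-\eta}^{a+\eta}\#\varphi^{-1}(x)\,dx .
\]
The function $\#\varphi^{-1}$ has the finite integral $\int_0^1|\dot\varphi|$ over $\R$. Hence the right side tends to $0$ with $\eta$, uniformly in $a$. This bounds $U$, and \eqref{eq:parts} then bounds $\Phi$.
\end{proof}

Consequently $U$ and $\Phi$ take negligible vectors to negligible vectors. We use this repeatedly below.

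\section{The low temperature limit}\label{sec:low}

Fix a set $\Omega$ of time scales. A family of forests \emph{dominates} on a set of times if the excess of every other forest is bounded below by a positive constant, for these times and all $\kappa\in\Omega$. If a family contains all forests that are minimal for $\kappa_0$ at some time of a compact set, then it dominates on that set when $\Omega$ is a small neighborhood of $\kappa_0$. Throughout this section, $0\le a<b\le1$.

\begin{lem}\label{lem:support}
If the forests not having $f$ as a root dominate at time $b$, then $\langle U(b,a)v,f\rangle\approx0$, uniformly for $|v|\le1$.
\end{lem}

\begin{proof}
The same family dominates on some $[s,b]$ with $a<s<b$. Take the coefficient of $f$ in \eqref{eq:duhamel} with $t=b$. The forests of the family contribute zero. The others contribute negligibly, by \eqref{eq:nu1} and Theorem \ref{thm:growth}.
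\end{proof}

\begin{lem}\label{lem:U}
Suppose that the forests whose roots include a given set $R$ dominate on $[a,b]$. Then $U(t,s)v\approx v$ and $\Phi(t,s)v\approx0$, uniformly for $a\le s\le t\le b$ and for $v\in\R^R$ with $|v|\le1$.
\end{lem}

\begin{proof}
Forests in the family satisfy $P_Sv=v$ and $J_Sv=0$. For the others, $\mu_S(1)$ and $\dot\mu_S(1)$ are negligible. Since $\sum_S\mu_S=1$, the vectors $Gv-v$, $\dot Gv$, $Kv$ and $\dot Kv$ are negligible on $[a,b]$.

Put $y=Gv$. Then $\dot y+Dy=\dot y+v-y$ is negligible, so
\[
y(t)-U(t,s)y(s)=\int_s^tU(t,r)(\dot y+Dy)\,dr\approx0 .
\]
As $y\approx v$, this proves the first assertion. The second follows from the first and \eqref{eq:parts}.
\end{proof}

\begin{lem}\label{lem:V}
Suppose that the forests not containing the $d$-cell $\alpha$ dominate on $[a,b]$. Then $\langle\Phi(b,a)v,\alpha\rangle\approx0$, uniformly for $|v|\le1$.
\end{lem}

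\begin{proof}
The rows of $K$ and $\dot K$ indexed by $\alpha$ are negligible on $[a,b]$. Apply \eqref{eq:parts} and Theorem \ref{thm:growth}.
\end{proof}

\begin{prop}\label{prop:segment}
Let $[a,b]$ be of type $U$ or $V$ for $\kappa_0$, let $S$ be the minimal forest at $b$, and let $\Omega$ be a small neighborhood of $\kappa_0$. Then
\[
U(b,a)v\approx P_Sv,\qquad \Phi(b,a)v\approx J_Sv .
\]
This holds for every fixed $v\in\R^{R_a}$ in type $U$, and for every fixed $v\in C_{d-1}$ in type $V$.
\end{prop}

\begin{proof}
In type $U$ we have $R_a\subset R_b$, so $P_Sv=v$ and $J_Sv=0$, and Lemma \ref{lem:U} applies. In type $V$, Lemmas \ref{lem:support} and \ref{lem:V} give $x\in\R^{R_b}$ and $y\in\R^{F_b}$ with $U(b,a)v\approx x$ and $\Phi(b,a)v\approx y$. By \eqref{eq:cont}, $v\approx x+\partial y$. Now apply $P_S$ and $J_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $t'\in(0,t_1)$ such that $S_0$ is the only minimal forest on $[0,t']$. Then $[0,t']$ has type $V$, and $[t',t_1]$ has the same type as $[0,t_1]$. By Proposition \ref{prop:segment}, $U(t',0)\approx P_{S_0}$ and $\Phi(t',0)\approx J_{S_0}$.

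Apply the proposition to the remaining segments in order. At the start of each, the solution differs negligibly from a fixed vector supported on the current roots. The segment ending at $t_j$ therefore applies $P_{S_j}$ to this vector and adds $J_{S_j}$ of it to the flux. Hence $U(1,0)\approx M$ and $\Phi(1,0)\approx N$. The remaining assertions were noted in \S\ref{sec:comb}.
\end{proof}

\section{Current generation}\label{sec:current}

From \eqref{eq:PJ} we have $\partial N=I-M$. Thus $N$ takes fixed points of $M$ to $d$-cycles.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Periodic solutions homologous to $z_0$ correspond to fixed points of $U(1,0)$ in $z_0+B$. Since $U(1,0)\approx M$ and $I-M$ is invertible on $B$, there is exactly one for large $\beta$, and it satisfies $\rho(0)\approx z_\infty$. Hence $Q=\Phi(1,0)\rho(0)\approx Nz_\infty$. The map $M$ preserves the free module $B\cap C_{d-1}(X;\Z[\frac1\theta])$, and
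\[
z_\infty=z_0-\big((I-M)|_B\big)^{-1}(I-M)z_0 .
\]
Cramer's rule gives the assertion about denominators.

Suppose that $\ell(t)<\kappa_0$ for some $t\in[t_{j-1},t_j]$. By Lemma \ref{lem:full}, a minimal forest $(R,F)$ at $t$ is full. In type $U$ we have $|R_{j-1}|\le|R|$, so $S_{j-1}$ is full. In type $V$ we have $F\subset F_j$, so $S_j$ is full. Every factor of $M$ preserves $B$ and one of them annihilates it. Thus $M|_B=0$ and $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\Omega=[\kappa_0,\infty)$. By Lemma \ref{lem:full}, the minimal forests for $\kappa_0$ are full. Full forests have the largest possible number of $d$-cells, so raising $\kappa$ does not lower the excess of any forest. Hence a family that dominates for $\kappa_0$ dominates for $\Omega$, and the results of \S\ref{sec:low} hold with this $\Omega$.

The full forests dominate on $[0,1]$ and their projections annihilate $B$. So \eqref{eq:duhamel} and \eqref{eq:nu1} give $U(1,0)|_B\approx0$. Therefore the periodic solution exists and is unique for large $\beta$, and $|\rho(0)|\le e^{o(\beta)}$ by Theorem \ref{thm:growth}.

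The two parts $R$ and $F$ of a minimal full forest are minimal bases of two separate matroids. On a segment where $E$ is one-to-one, $R$ is thus unique and constant. The same holds for $F$ on a segment where $W$ is one-to-one.

Suppose first that $E$ and $W$ are never one-to-one simultaneously. As the circle is connected, one of them is one-to-one at all times. If it is $E$, then $\rho(0)=\rho(1)$ is negligibly close to $\R^R$ by Lemma \ref{lem:support}, and $Q\approx0$ by Lemma \ref{lem:U}. If it is $W$, then $Q$ is negligibly close to $\R^F$ by Lemma \ref{lem:V}. Since $\partial Q=0$ and $\partial$ is injective on $\R^F$, again $Q\approx0$. In both cases we take $Q^{\rm ad}=0$.

Otherwise, move the origin of time to a point where both are one-to-one; this does not change $Q$. Subdivide $[0,1]$ into segments on each of which $E$ is one-to-one or $W$ is one-to-one, and merge neighbors of the same kind. Both functions are then one-to-one at every subdivision point, and the segments have types $U$ and $V$ respectively. The proofs of Theorems \ref{thm:A} and \ref{thm:B} give $Q\approx Nz_\infty=:Q^{\rm ad}$.

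All the $S_j$ are full, so $z_\infty=P_{S_0}z_0$ and $Q^{\rm ad}=\sum_{j\ge1}J_{S_j}P_{S_{j-1}}z_0$. Segments of type $U$ contribute zero. On the others $F_{j-1}=F_j$, and the contribution is $J_{S_j}z_0-J_{S_{j-1}}z_0$. It remains to see that $\theta_S$ divides $\delta$ when $S$ is full.

In \cite{CCK}, $\delta$ is the product of the numbers $a_L\theta_T$ over all spanning co-trees $L$ and spanning trees $T$. Here $a_L=|H_{d-1}(X,L;\Z)|$, and $\theta_T$ is the order of the torsion subgroup of $H_{d-1}(T;\Z)$. If $S$ corresponds to $(L,T)$ and $B_\Z=\partial C_d(X;\Z)$, then
\[
\theta_S=[C_{d-1}(X;\Z):\Z^R+B_\Z]\,[B_\Z:\partial\Z^F].
\]
The first factor is $a_L$, and the second is the order of a finite subgroup of $H_{d-1}(T;\Z)$.
\end{proof}

\begin{rem}\label{rem:sharp}
Take two vertices joined by two edges, with $z_0$ a vertex and
\[
E_1=-E_2=\epsilon\cos2\pi t,\qquad W_1=2-W_2=1+\epsilon\sin2\pi t .
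\]
Then $1-\sqrt2\,\epsilon\le\ell\le1-\epsilon$. The mass crosses one edge at $t=1/4$ and returns over the other at $t=3/4$, so $Q^{\rm ad}$ generates $H_1(X;\Z)$. For $\kappa<1-\sqrt2\,\epsilon$, however, $\Xi$ is negligible and $\rho$ is a probability vector, so $Q\to0$. Hence $\max\ell$ in Theorem \ref{thm:C} cannot be replaced by any smaller multiple of itself.
\end{rem}

\section{Graphs}\label{sec:graphs}

Let $d=1$ and $n\ge2$. Then $U_{uv}:=\langle Uv,u\rangle$ is the probability of passing from $v$ to $u$ for the Markov chain $\xi_t$ that leaves a vertex $v$ along an incident edge $\alpha$ at the rate $e^{\beta(E_v-W_\alpha+\kappa)}$. All entries of $U(1,0)$ are positive. So there is a unique periodic solution homologous to a vertex, and its initial value $\pi$ is a probability vector.

A forest is now an acyclic set of edges with one root in each component. Equivalently, one declares each vertex to be a root or gives it an edge leading to a \emph{parent}, without creating a directed cycle. We have $\theta_S=1$, and $P_Sv$ is the root of the tree containing $v$. Thus $M$ is a self-map of $X_0$ and $N$ is integral. The \emph{basin} of a periodic orbit of $M$ is the set of vertices that eventually land in it. We will show that $\pi$ generically concentrates in one basin.

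Fix a $\kappa_0$-simple protocol. In this section energies are computed at $\kappa_0$, and $o(\cdot)$ refers to $\beta\to\infty$, $\kappa\to\kappa_0$. The switching times $\sigma_1<\dots<\sigma_m$ cut $[0,1]$ into \emph{phases} numbered $0,\dots,m$, with minimal forests $S_0,\dots,S_m=S_0$. A vertex is a \emph{root on} an interval if it is a root of every forest that is minimal at some time of the interval. Put
\[
\lambda_t(v,u)=\min\{g(S):P_Sv=u\},
\]
where the excess is taken at time $t$. This is finite, nonnegative and Lipschitz in $t$.

\subsection{Transition estimates}
\begin{lem}\label{lem:trans}
Let $0\le s\le t\le1$ and $h=t-s$, and start the chain from $v$ at time $s$. The following hold, with \textup{(a)} and \textup{(b)} uniform in $s,t$.
\begin{enumerate}
\item[(a)] The probability of visiting $u$ during $[s,t]$ is at most
\[
\exp\big(-\beta(\lambda_s(v,u)-\lambda_s(u,u)-Ch)+o(\beta)\big).
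\]
\item[(b)] $U(t,s)_{uv}\le\exp\big(-\beta(\lambda_s(v,u)-\lambda_s(v,v)-Ch)+o(\beta)\big)$.
\item[(c)] If $s<t$ are fixed points in the closure of a phase, then the probability of avoiding the roots of that phase during $[s,t]$ is $O(e^{-a\beta})$ for every $a$.
\item[(d)] If $s<t$ are fixed and $u$ or $v$ is a root on $[s,t]$, then
\[
U(t,s)_{uv}\ge\exp\big(-\beta(\lambda_s(v,u)+Ch)+o(\beta)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Inequalities between matrices are meant entrywise. For $1\le z\le\beta^2$ put $G_z=(I+D/z)^{-1}$. By Lemmas \ref{lem:forest} and \ref{lem:mu}, this is a stochastic matrix with
\[
(G_z)_{uv}=e^{-\beta\lambda_t(v,u)+o(\beta)},\qquad -C\beta G_z\le\dot G_z\le C\beta G_z .
\]
Also $DG_z=G_zD=z(I-G_z)$. Taking $z=1$ and enlarging $C$, we find
\[
\frac d{dr}\big(e^{C\beta r}U(t,r)G(r)\big)\ge0,\qquad
\frac d{dr}\big(e^{-C\beta r}G(r)U(r,s)\big)\le-e^{-C\beta r}U(r,s).
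\]
The first inequality gives $U(t,s)_{uv}G(s)_{vv}\le e^{C\beta h}G(t)_{uv}$, which proves (b). The second shows that $e^{-C\beta r}G(r)_{u\xi_r}$ is a nonnegative supermartingale. Stopping it at the first visit to $u$ proves (a).

The second inequality also gives $\int_s^tU(r,s)\,dr\le e^{C\beta h}G(s)$. For (c) we may shrink $[s,t]$ so that it lies inside the phase. On it $\lambda_r(x,u)\ge g_0>0$ for all $x$ and all non-roots $u$. Cut the interval into $j$ equal pieces, with $Ch/j\le g_0/2$. From any starting vertex, the expected time spent at non-roots during one piece is at most $e^{-\beta g_0/2+o(\beta)}$. By Markov's inequality and the Markov property, the probability in (c) is at most $e^{-j\beta g_0/2+o(\beta)}$. Since $j$ can be taken arbitrarily large, (c) follows.

For (d) take $z=\beta^2$ and $z'=z-C\beta>0$. Then
\begin{align*}
\frac d{dr}\big(e^{-z'(r-s)}G_z(r)U(r,s)\big)&\ge-z\,U(r,s),\\
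\frac d{dr}\big(e^{-z'(t-r)}U(t,r)G_z(r)\big)&\le z\,U(t,r).
\end{align*}
Integration gives
\begin{align*}
G_z(s)_{uv}&\le e^{-z'h}+z\int_s^tU(r,s)_{uv}\,dr,\\
G_z(t)_{uv}&\le e^{-z'h}+z\int_s^tU(t,r)_{uv}\,dr ,
\end{align*}
and $e^{-z'h}$ decays faster than any exponential in $\beta$. If $u$ is a root on $[s,t]$, then Lemma \ref{lem:U} gives
\[
U(t,s)_{uv}\ge U(t,r)_{uu}U(r,s)_{uv}\ge\tfrac12U(r,s)_{uv}
\]
for all $r\in[s,t]$, and we use the first integral. If $v$ is a root, then likewise $U(t,s)_{uv}\ge\frac12U(t,r)_{uv}$, and we use the second.
\end{proof}

\subsection{The periodic state}
A \emph{route} from $v$ to $u$ consists of a subdivision $0=s_0<\dots<s_k=1$ containing the switching times, and vertices $v=v_0,v_1,\dots,v_{k+1}=u$ such that $v_i$ is a root on $(s_{i-1},s_i)$ for $1\le i\le k$. Its \emph{cost} is
\[
\sum_{i=0}^k\lambda_{s_i}(v_i,v_{i+1}).
\]
Steps with $v_i=v_{i+1}$ cost nothing. Let $V(v,u)$ be the infimum of the costs of all routes from $v$ to $u$. Applying $P_{S_0},\dots,P_{S_m}$ in turn gives a route of cost zero, so $V(v,Mv)=0$.

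If a route returns to a vertex within one phase, we may let it stay there in between. Repeating this \emph{loop erasure} leaves a route with at most $n'=(m+1)n+1$ nontrivial steps, all of them steps of the original. It follows that $V$ is continuous in the protocol for the $C^1$ topology. Indeed, a nearby protocol has the same minimal forests and nearby switching times, so a homeomorphism of $[0,1]$ close to the identity matches its routes with those of $\gamma$.

\begin{prop}\label{prop:ldp}
$U(1,0)_{uv}=e^{-\beta V(v,u)+o(\beta)}$.
\end{prop}

\begin{proof}
For the lower bound, fix a route and a small $\epsilon>0$. By Lemma \ref{lem:U}, the probability of passing from $v_i$ to $v_i$ over $[s_{i-1}+\epsilon,s_i-\epsilon]$ tends to $1$. Consider the window $[s_i-\epsilon,s_i+\epsilon]\cap[0,1]$. If $v_i$ or $v_{i+1}$ is a root on it, then by Lemma \ref{lem:trans}(d) the step has probability at least
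\[
\exp\big(-\beta(\lambda_{s_i}(v_i,v_{i+1})+C\epsilon)+o(\beta)\big).
\]
If neither is, then $s_i$ is a switching time at which the root $v_i$ is exchanged for $v_{i+1}$. The edges do not change, so these two vertices lie in the same tree. The window has type $V$, and the probability of the step tends to $1$ by Proposition \ref{prop:segment}. Multiply these bounds and let $\epsilon\to0$.

For the upper bound, fix a subdivision $(s_i)$ of mesh at most $\epsilon$ containing the switching times. By Lemma \ref{lem:trans}(c) we may disregard the event that, during some $[s_{i-1},s_i]$, the chain visits no root of the corresponding phase. Let $T_i$ be the time of the first such visit, and put $T_0=0$. The $T_i$ are stopping times, and $v,\xi_{T_1},\dots,\xi_{T_k},\xi_1$ is a route.

Fix a route $v_0,\dots,v_{k+1}$ on this subdivision. Given the history up to $T_i$, with $\xi_{T_i}=v_i$, the probability that the next vertex is $v_{i+1}$ is at most
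\[
\exp\big(-\beta(\lambda_{s_i}(v_i,v_{i+1})-C\epsilon)+o(\beta)\big).
\]
For $i<k$ this follows from Lemma \ref{lem:trans}(a), since $\lambda_{T_i}(v_{i+1},v_{i+1})\le C\epsilon$. For $i=k$ it follows from (b), since $\lambda_{T_k}(v_k,v_k)=0$. Use this bound for the nontrivial steps that survive loop erasure, and the bound $1$ for the rest. The route then has probability at most $\exp(-\beta(V(v,u)-Cn'\epsilon)+o(\beta))$. The number of routes on the subdivision is independent of $\beta$. Sum over them and let $\epsilon\to0$.
\end{proof}

Let $\mathcal T(u)$ be the set of maps $\phi\colon X_0\setminus\{u\}\to X_0$ under whose iteration every vertex reaches $u$. The Markov chain tree theorem \cite[ch.~6, Lemma 3.1]{FW} states that the stationary vector of an irreducible stochastic matrix $U$ has $u$-th entry proportional to $\sum_{\phi\in\mathcal T(u)}\prod_{v\ne u}U_{\phi(v)v}$. By Proposition \ref{prop:ldp}, $\pi_u\to0$ unless $u$ minimizes
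\[
\cV(u)=\min_{\phi\in\mathcal T(u)}\sum_{v\ne u}V(v,\phi(v)).
\]
Call a $\kappa_0$-simple protocol \emph{decided} if all minimizers of $\cV$ lie in one basin. This is an open condition, since $\cV$ is continuous and $M$ is locally constant.

\subsection{Breaking ties}
\begin{prop}\label{prop:ties}
The decided protocols are dense.
\end{prop}

\begin{proof}
By Proposition \ref{prop:generic} we may start from a $\kappa_0$-simple protocol. Let $b$ minimize $\cV$. Let $\cB$ be the basin containing $b$, and $\cO$ its periodic orbit. We perturb the protocol so that $\cB$ becomes harder to leave but no harder to enter.

\smallskip\noindent\emph{Step 1: the perturbation.}
Define sets of vertices by $\cB_m=\cB$ and $\cB_{j-1}=P_{S_{j-1}}^{-1}(\cB_j)$. Since $M^{-1}\cB=\cB$ and $M=MP_{S_0}$, each $\cB_j$ is a union of trees of $S_j$, and $\cB_0=\cB$.

If an edge leaves the forest at $\sigma_j$, then $R_{j-1}\subset R_j$, and we put $\cA_j=R_{j-1}\cap\cB_{j-1}$. If a root leaves, then each tree of $S_{j-1}$ lies in a tree of $S_j$. In that case $\cB_{j-1}=\cB_j$, and we put $\cA_j=\cB_j$. In both cases
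\[
R_{j-1}\cap\cB_{j-1}\subset\cA_j\subset\cB_{j-1}\cap\cB_j ,
\]
and $\cA_j$ is closed under taking parents in both $S_{j-1}$ and $S_j$.

Let $h(t)\colon X_0\to[0,1]$ be the indicator of $\cA_j$ near $\sigma_j$, the indicator of $\cB_j$ in the middle of phase $j$, and the indicator of $\cB$ near $t=0$ and $t=1$. In between, pass from one indicator to the next by convex combinations with a smooth monotone coefficient. Then:
\begin{enumerate}
\item[(i)] on a neighborhood of the closure of phase $j$, the value of $h$ at a vertex is at most its value at the $S_j$-parent;
\item[(ii)] on the closure of phase $j$, $h$ vanishes outside $\cB_j$;
\item[(iii)] on the closure of phase $j$, $h_v$ is nondecreasing in $t$ for each $v\in R_j$.
\end{enumerate}
For $\epsilon>0$ and each edge $\alpha$ with endpoints $u,v$, set
\[
E'_v=E_v-\epsilon h_v,\qquad W'_\alpha=W_\alpha-\epsilon\min(h_u,h_v).
\]
These functions are smooth, because we only interpolate between indicators of nested sets. They define a protocol $\gamma'$ that tends to $\gamma$ as $\epsilon\to0$. Primes will refer to $\gamma'$.

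For a forest $S=(R,F)$ put
\[
\omega(S)=\sum_{v\notin R}\big(h_v-h_{\mathrm{parent}(v)}\big)_+\ \ge0 .
\]
Then $w'(S)=w(S)-\epsilon\sum_vh_v+\epsilon\,\omega(S)$. By (i), $\omega$ vanishes on minimal forests, so
\[
g'(S)=g(S)+\epsilon\,\omega(S).
\]
Also by (i), the energy difference of the two competing forests is unchanged near each switching time. Hence $\gamma'$ is $\kappa_0$-simple, with the same phases, the same routes and the same $M$.

\smallskip\noindent\emph{Step 2: leaving is harder.}
Summing along the path from $v$ to its root gives $\omega(S)\ge h_v-h_{P_Sv}$. Therefore
\[
\lambda'_t(v,u)\ge\lambda_t(v,u)+\epsilon\big(h_v(t)-h_u(t)\big)_+ .
\]
In particular $V'\ge V$. Along a route from $\cB$ to its complement, $h$ falls from $1$ to $0$, and by (iii) it can fall only at the steps. So $V'(v,u)\ge V(v,u)+\epsilon$ for $v\in\cB$ and $u\notin\cB$. If $u\notin\cB$, every $\phi\in\mathcal T(u)$ sends some vertex of $\cB$ out of $\cB$. Thus
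\begin{equation}\label{eq:leave}
\cV'(u)\ge\cV(u)+\epsilon\qquad(u\notin\cB).
\end{equation}

\smallskip\noindent\emph{Step 3: entering is no harder.}
We claim that for all $v,u$ there is a vertex $u^*\in\{u\}\cup\cB$ with $V'(v,u^*)\le V(v,u)$.

Take a route from $v$ to $u$, and consider its step at time $s_i$. Let $j$ be the phase containing $(s_i,s_{i+1})$, with $j=m$ for the last step. Let $S$ be a forest that realizes $\lambda_{s_i}(v_i,v_{i+1})$. Form $S^\sharp$ by letting the vertices in $\cB_j$ take their status (root or parent edge) from $S_j$, and the other vertices from $S$. Form $S^\flat$ in the opposite way. Both are forests, because $\cB_j$ and its complement are closed under taking $S_j$-parents. Moreover
\[
w(S^\sharp)+w(S^\flat)=w(S)+w(S_j).
\]
As $S_j$ is minimal at $s_i$, we get $g(S^\sharp)\le g(S)$. By (i) and (ii), $\omega(S^\sharp)=0$. Hence the step from $v_i$ to $P_{S^\sharp}v_i$ costs at most $\lambda_{s_i}(v_i,v_{i+1})$ for $\gamma'$. Its endpoint is either $v_{i+1}$ or a root of $S_j$ lying in $\cB_j$.

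Follow the route until the second alternative first occurs, if it ever does. From then on apply $P_{S_{j+1}},\dots,P_{S_m}$ at the switching times, which costs nothing and ends in $\cB$. We obtain a route ending in $\{u\}\cup\cB$ whose cost for $\gamma'$ is at most the cost of the original for $\gamma$. The claim follows, as $X_0$ is finite.

Now let $\phi\in\mathcal T(b)$ realize $\cV(b)$, and pick $o\in\cO$. Put $\phi'(v)=Mv$ for $v\in\cB\setminus\{o\}$. For $v\notin\cB$, let $\phi'(v)$ be the vertex given by the claim for the pair $v,\phi(v)$. Under $\phi'$ each vertex follows $\phi$ until it enters $\cB$, and then follows $M$ to $o$. So $\phi'\in\mathcal T(o)$ and $\cV'(o)\le\cV(b)$. With \eqref{eq:leave} this gives $\cV'(o)<\cV'(u)$ for all $u\notin\cB$. Hence $\gamma'$ is decided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The decided protocols are open and dense. For such a protocol, every limit point of $\pi$ is a probability vector that is supported in the distinguished basin, and it is $M$-invariant by Theorem \ref{thm:A}. It must therefore be the uniform distribution on the periodic orbit $\cO$ of that basin. With $p=|\cO|$,
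\[
Q=\Phi(1,0)\pi\ \longrightarrow\ \frac1p\,N\Big(\sum_{v\in\cO}v\Big).
\]
The chain $N(\sum_{v\in\cO}v)$ is an integer cycle, and it is locally constant in the protocol. If $p=n$, then $M$ is bijective. Every $P_{S_j}$ is then the identity, so $M=I$ and $p=1$, contrary to $n\ge2$. Hence $p\le n-1$. The assertion about the $n$-cycle is verified in \S\ref{sec:ring}.
\end{proof}

\section{The examples}\label{sec:ex}

\begin{lem}\label{lem:realize}
Any closed sequence of forests in which consecutive terms differ by the exchange of one cell is the sequence of minimal forests of a $\kappa_0$-simple protocol.
\end{lem}

\begin{proof}
To a forest $S$ assign the weights $0$ on its cells and $1$ on all other cells, where the weight of a $d$-cell is $W_\alpha-\kappa_0$. Interpolate linearly between the weights of consecutive forests $S,S'$, with parameter $s\in[0,1]$. Their energies are $s$ and $1-s$, and every other forest has energy at least $1$. Let $s$ increase smoothly with time, be constant near both ends, and have positive speed at $s=\frac12$.
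\end{proof}

\subsection{The cycle graph}\label{sec:ring}
Let $X$ have vertices $v_i$ and edges $\alpha_i$ for $i\in\Z/n$, with $\partial\alpha_i=v_{i-1}-v_i$. Let $S(i,\alpha)$ be the forest whose only edge is $\alpha$ and whose only non-root is $v_i$. Realize the sequence
\[
S(i,\alpha_i)\to S(i-1,\alpha_i)\to S(i-1,\alpha_{i-1}),\qquad i=n,n-1,\dots,1 .
\]
Each stage moves the mass at $v_{i-1}$ across $\alpha_i$ to the empty vertex $v_i$. So $M$ permutes $v_1,\dots,v_{n-1}$ cyclically. There is only one basin, and each stage moves the mass $\frac1{n-1}$. Hence $Q\to\frac1{n-1}\sum_i\alpha_i$ for this protocol and for all nearby ones.

\subsection{The complex $Y$}
The group $H_d(Y;\Z)$ is generated by $\zeta=\alpha_1-\alpha_1'$, and $B$ is spanned by $f_2-f_1$ and $f_3$. Let $S(i,\alpha)$ be the forest whose only $d$-cell is $\alpha$ and whose only non-root is $f_i$. All nine such pairs are forests. Put $S_0=S(2,\alpha_1)$. For $i\in\{1,3\}$ and $d$-cells $\alpha,\tilde\alpha$, the \emph{move} $(i;\alpha,\tilde\alpha)$ is the closed sequence
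\[
S_0\to S(2,\alpha)\to S(i,\alpha)\to S(i,\tilde\alpha)\to S(2,\tilde\alpha)\to S_0 ,
\]
with repetitions omitted. Apply it to $sf_1+yf_3$. For $i=1$ it adds $s\,\partial\alpha$ and then subtracts $s\,\partial\tilde\alpha$. For $i=3$ it subtracts $y'\partial\alpha$ and then adds $y'\partial\tilde\alpha$, where $y'=y/\langle\partial\alpha,f_3\rangle$. In each case $s$ is unchanged, and we obtain the following table.
\[
\begin{array}{c|c|c}
\text{move}&\text{new value of }y&\text{flux}\\\hline
(1;\alpha_2,\alpha_1)&y+s&s(\alpha_1-\alpha_2)\\
(1;\alpha_1,\alpha_2)&y-s&s(\alpha_2-\alpha_1)\\
(3;\alpha_1,\alpha_2)&2y&y(\alpha_1-\alpha_2)\\
(3;\alpha_2,\alpha_1)&y/2&\frac y2(\alpha_2-\alpha_1)\\
(3;\alpha_1,\alpha_1')&y&y\,\zeta
\end{array}
\]
Call the last move the \emph{readout}. It is the only one whose flux involves $\alpha_1'$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
(1) Every rational number can be written as
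\[
r=\frac{j}{2^m(2^k-1)}\qquad\text{with }j\in\Z,\ m\ge0,\ k\ge1 .
\]
Using Lemma \ref{lem:realize}, perform the readout, then $m$ doublings, then $|j|$ translations with the sign of $j$, and finally $m+k$ halvings. The net effect is
\[
y\mapsto2^{-k}y+2^{-m-k}js .
\]
The projection $P_{S_0}$ maps $B$ onto $\R f_3$. So $M|_B$ has eigenvalues $0$ and $2^{-k}$, and the protocol is non-resonant. The fixed point is $z_\infty=f_1+rf_3$. The cycle $Nz_\infty$ has coefficient $-r$ at $\alpha_1'$, so it equals $r\zeta$. Now apply Theorem \ref{thm:B}.

(2) Perform the readout followed by the move $y\mapsto y+s$. All nearby protocols are $\kappa_0$-good with the same $M$ and $N$; fix one of them. Let $\rho$ be a periodic solution homologous to $f_1$, and put $v=\rho(0)$. Then $P_{S_0}v=f_1+yf_3$ for some $y\in\R$. By Theorem \ref{thm:A},
\[
v=Mv+O(e^{-c\beta}|v|)=f_1+(y+1)f_3+O(e^{-c\beta}|v|).
\]
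For large $\beta$ this gives $|v|\le C(1+|y|)$. Applying $P_{S_0}$ to both sides gives $1\le Ce^{-c\beta}|v|$. Hence $|y|\ge e^{c\beta/2}$ for large $\beta$. By Theorem \ref{thm:A} again, the coefficient of $\alpha_1'$ in $Q$ is $-y+O(e^{-c\beta}|y|)$. Therefore $|Q|\ge|y|/2$.
\end{proof}

\begin{rem}
The periodic solutions in (2) do exist. For fixed $\beta$, the determinant of $(I-U(1,0))|_B$ is an entire function of $\tau_D$. When $\beta$ is large it is nonzero for all large $\tau_D$, by the second paragraph of the proof of Theorem \ref{thm:C}, which applies to any protocol. So there is exactly one periodic solution homologous to $z_0$ for all but finitely many $\tau_D>0$.
\end{rem}

\begin{rem}
For the protocol consisting of one doubling, $U(1,0)|_B$ has an eigenvalue that tends to $2$. Thus no contraction estimate, such as the one underlying the adiabatic theorem of \cite{CCK}, holds at general time scales. Theorem \ref{thm:growth} takes its place.
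\end{rem}

\end{document}
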